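\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dbcoh}{D^b_{\mathrm{coh}}}
\newcommand{\Dperf}{D\mathrm{Perf}}
\newcommand{\Dqcoh}{D_{\mathrm{QCoh}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tot}{Tot}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{introlocal}{Theorem \ref{local}}
\newtheorem*{introglobal}{Theorem \ref{global}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1} (#2).}

\begin{document}

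\title[Decompositions on total spaces of tautological bundles]
{A short proof of the semiorthogonal decomposition for total spaces of tautological bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirozhkov decomposed the derived category of the total space of the tautological bundle on $\Gr(k,n)$ into exceptional objects and copies of $\Dbcoh(\A^n)$. He then obtained, by base change and descent, a Grassmannian analogue of Orlov's blow-up formula. We prove both theorems, with the same components, by one short argument. It uses three Koszul complexes and the vanishing part of Bott's theorem. Completeness follows from the same computation as semiorthogonality, and the global case needs no reduction to the local one.
\end{abstract}

\maketitle

\section{Introduction}

The first semiorthogonal decompositions in algebraic geometry came from Koszul complexes. Beilinson \cite{Bei} and Kapranov \cite{Kap84, Kap88} used them to resolve the diagonal of a projective space and of a Grassmannian, and they also underlie Orlov's formula for a blow-up \cite{Orl}.

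Pirozhkov \cite{Pir} found an analogue of the blow-up formula in which the exceptional fiber is a Grassmannian. Let $V$ be an $n$-dimensional vector space over a field of characteristic zero, and let $U$ be the tautological subbundle on $\Gr(k,V)$. A point of $\Tot(U)$ is a subspace together with a vector in it, and forgetting the subspace gives a map to the affine space $\A(V)$. For $k=1$ this map is the blow-up of the origin.

\begin{introlocal}[{\cite[Th.~3.5]{Pir}}]
The category $\Dbcoh(\Tot(U))$ has a semiorthogonal decomposition
\[
\left\langle\, \tbinom{n-1}{k} \text{ copies of } D^b(\mathrm{Vect}),\ \ \tbinom{n-1}{k-1} \text{ copies of } \Dbcoh(\A(V)) \,\right\rangle .
\]
\end{introlocal}

More generally, let $s$ be a regular section of a rank $n$ bundle $E$ on $X$, with zero scheme $Z$. The $k$-dimensional subspaces of the fibers of $E$ passing through $s$ form a scheme $\Gr_s(k,E)$.

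\begin{introglobal}[{\cite[Th.~4.5]{Pir}}]
The category $\Dbcoh(\Gr_s(k,E))$ has a semiorthogonal decomposition
\[
\left\langle\, \tbinom{n-1}{k} \text{ copies of } \Dbcoh(Z),\ \ \tbinom{n-1}{k-1} \text{ copies of } \Dbcoh(X) \,\right\rangle .
\]
\end{introglobal}

\noindent The components and their order are specified in Section \ref{section total}.

The aim of this note is to prove these theorems more simply. We push an object $T$ forward from $\Gr_s(k,E)$ to the ambient Grassmann bundle over $X$. The resolution of the diagonal expands the result in Schur powers of $U$, with coefficients in the derived category of $X$. The components of the decomposition are indexed by the same Young diagrams as these coefficients. The main observation is that \emph{if $\lambda$ is a minimal diagram with a nonzero coefficient, then the right adjoint of the $\lambda$-th embedding recovers that coefficient}. For the copies of $\Dbcoh(X)$ this is a tautology, and for the copies of $\Dbcoh(Z)$ it is Lemma \ref{key}. For an arbitrary $T$ the observation gives completeness. For $T$ coming from $Z$ the same lemma gives full faithfulness and semiorthogonality.

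The proof in \cite{Pir} works instead with the projection $\Tot(U)\to\Gr(k,V)$. It mutates Kapranov's collection, compares the subcategories generated by symmetric and exterior powers, and identifies the pulled-back components through their endomorphism algebras. Completeness takes a further argument, which compares the pushforward of an object with its restriction to the zero section. The projection has no global counterpart, so the second theorem is deduced using base change \cite{Kuz} and descent \cite{BS} for semiorthogonal decompositions. None of these steps occurs below. Jiang \cite{Jia21} gave another proof as part of his study of Quot schemes, which is based on Lascoux-type resolutions in a universal local situation, again followed by base change and descent. Decompositions of this shape are also cases of the much more general Quot formula, proved by Toda \cite{Tod} for smooth $X$ with categorified Hall products and by Jiang \cite{Jia23} with derived algebraic geometry. We do not need the Cohen--Macaulay hypothesis of \cite{Pir}, but in view of Jiang's work we claim no new generality.

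Several ingredients are borrowed. Reducing semiorthogonality to the vanishings in Lemma~\ref{vanishing} is Pirozhkov's idea, and his proof of completeness also singles out an extremal term of a filtration. The resolution of the diagonal is due to Kapranov, as are the cases of Lemma~\ref{vanishing} without an exterior power. We prove that lemma directly by Kapranov's method, and note that its two main parts, treated separately in \cite{Pir}, are one statement on two dual Grassmannians.

Section \ref{section preliminaries} lists the standard results we rely on. Section \ref{section total} contains the whole argument and ends with Theorem \ref{local}. In Section \ref{section global} we check that its hypothesis holds for $\Gr_s(k,E)$, which gives Theorem \ref{global}.

\section{Preliminaries}
\label{section preliminaries}

\subsection{Notation}
Schemes are quasiprojective over a field $\Bbbk$ of characteristic zero, and functors are derived. The letter $D$ stands for any one of $\Dbcoh$, $\Dperf$, $\Dqcoh$, that is, bounded coherent, perfect, or unbounded quasicoherent complexes. We fix integers $0<k<n$ and put $r=n-k$. (For $k=0$ and $k=n$ the scheme $\Gr_s(k,E)$ is $Z$ and $X$ respectively, and there is nothing to prove.)

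An object $M$ of a triangulated category is \emph{built from} a finite list of objects if there are maps $0=M_0\to M_1\to\dots\to M_m=M$ whose cones are, up to order and shifts, the members of the list, each used once. Exact functors preserve this relation. If all members of the list vanish, so does $M$. If all but one vanish, $M$ is a shift of the remaining one.

\subsection{Derived categories of coherent sheaves}
\label{duality}
We use Grothendieck duality \cite{Har, Lip} in the following form. Let $f$ be a smooth projective morphism or a regular closed embedding. Then $f^*$ and $f_*$ preserve $D$, and $f_*$ has a right adjoint $f^!\cong f^*(-)\otimes\omega_f$, where $\omega_f$ is a shifted line bundle. Hence $f^*$ has the left adjoint $f_*(-\otimes\omega_f)$. If $f$ is a regular closed embedding, then $f_*$ detects zero objects and isomorphisms, and the counit $f_*f^!T\to T$ is obtained by applying $\mathcal{H}om(-,T)$ to $\cO\to f_*\cO$.

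A section of a vector bundle $N$ is \emph{regular} if at each point of its zero scheme its coordinates in a local basis form a regular sequence. Equivalently, its Koszul complex resolves the structure sheaf of the zero scheme \cite[Th.~16.5]{Mat}. Thus regularity does not depend on the basis and is preserved by flat pullback. If $f$ is the embedding of the zero scheme of a regular section, the Koszul resolution shows that
\begin{align}
&\text{the cone of } \cO\to f_*\cO \text{ is built from } \Lambda^aN^\vee,\ a\geq 1; \label{K1}\\
&\text{the cone of } f_*f^!T\to T \text{ is built from } \Lambda^aN\otimes T,\ a\geq 1. \label{K2}
\end{align}

\begin{lemma}[cf.\ \cite{Bon}]
\label{criterion}
Let $F_1,\dots,F_m$ be exact functors to a triangulated category $\mathcal T$, with right adjoints $F_1^R,\dots,F_m^R$. Suppose that the units $\mathrm{id}\to F_a^RF_a$ are isomorphisms, that $F_b^RF_a=0$ for $a<b$, and that no nonzero object is killed by all the $F_a^R$. Then the $F_a$ are fully faithful and their images form a semiorthogonal decomposition of $\mathcal T$.
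\end{lemma}

\begin{proof}
Only generation needs an argument. Replace an object $T$ by the cone of $F_mF_m^RT\to T$, then repeat with $F_{m-1},\dots,F_1$. After the step with $F_a$ the object is killed by $F_b^R$ for every $b\geq a$. So the process ends with zero.
\end{proof}

\subsection{Bundles on Grassmannians}
Let $E$ be a rank $n$ vector bundle on a scheme $X$. Let $q\colon G=\Gr_X(k,E)\to X$ be the Grassmann bundle, with tautological subbundle $U$ of rank $k$ and quotient bundle $Q$ of rank $r$. Their restrictions to subschemes are denoted by the same letters. We write $L_\eta$ for the Schur functor of a nonincreasing sequence of integers $\eta$, with columns corresponding to exterior powers.

Let $B$ be the set of Young diagrams with at most $k$ rows and at most $r$ columns. It is the disjoint union of the set $B'$ of diagrams with exactly $k$ rows and the set $B''$ of those with fewer. These sets have $\binom{n-1}{k}$ and $\binom{n-1}{k-1}$ elements. For $\nu\in B$ with transpose $\nu^T$ put
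\[
U_\nu=L_\nu U,\qquad Q_\nu=L_{\nu^T}Q .
\]

We need two elementary facts on representations of $\GL(k)$. First, every weight of $L_\eta$ has its entries in $[\eta_k,\eta_1]$. Second, the tensor product of $L_\nu$ with the standard representation is a sum of representations whose diagrams are obtained by adding one box to $\nu$. The only cohomological input, besides $\mathrm R\Gamma(\Gr(k,n),\cO)=\Bbbk$, is the following part of Bott's theorem.

\begin{proposition}[{\cite[Cor.~4.1.9]{Wey}}]
\label{bott}
Let $\alpha\in\Z^r$ and $\beta\in\Z^k$ be nonincreasing. If two of the $n$ numbers
\[
\alpha_1+n-1,\ \dots,\ \alpha_r+k,\quad \beta_1+k-1,\ \dots,\ \beta_k
\]
coincide, then the bundle $L_\alpha Q\otimes L_\beta U$ on $\Gr(k,n)$ has no cohomology.
\end{proposition}

\begin{lemma}[\cite{Kap84}]
\label{diagonal}
Any $M\in D(G)$ is built from the objects $U_\nu\otimes q^*q_*(Q_\nu^\vee\otimes M)$, $\nu\in B$.
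\end{lemma}

\begin{proof}
The diagonal of $G\times_XG$ is the zero scheme of the natural section of $U^\vee\boxtimes Q$, which is regular. By the Cauchy formula \cite[Cor.~2.3.3]{Wey} the terms of the Koszul resolution are $\Lambda^a(U\boxtimes Q^\vee)=\bigoplus_{\nu\in B,\,|\nu|=a}U_\nu\boxtimes Q_\nu^\vee$. Tensor this resolution with the pullback of $M$ from the second factor and push forward to the first.
\end{proof}

\section{Decomposition of the total space}
\label{section total}

We place $\Tot(U)$ between two Grassmann bundles. Keep $X$, $E$, $G$ as above. Let $Z\subset X$ be a closed subscheme, put $G_Z=q^{-1}(Z)$, and let $Y\subset G$ be a closed subscheme containing $G_Z$:
\[
\begin{tikzcd}
G_Z \arrow[r, hook, "j"] \arrow[d, "p_Z"'] & Y \arrow[r, hook, "\iota"] \arrow[d, "p"'] & G \arrow[ld, "q"] \\
Z \arrow[r, hook, "i"] & X
\end{tikzcd}
\]
The only hypothesis we need is the following.
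\begin{equation}
\label{R}\tag{R}
\begin{aligned}
&Y\subset G \text{ is the zero scheme of a regular section of } Q, \text{ and}\\
&G_Z\subset Y \text{ is the zero scheme of a regular section of } U.
\end{aligned}
\end{equation}

\begin{example}
\label{tot}
Take $X=\A(V)$, $E=V\otimes\cO$ and $Z=\{0\}$. Then $G$ is the total space of the trivial bundle $V\otimes\cO$ over $\Gr(k,V)$. It contains $Y=\Tot(U)$, whose zero section is $G_Z$. The two embeddings are cut out by the tautological sections of $Q$ and $U$. Locally these are lists of independent linear coordinates on the fibers, so \eqref{R} holds.
\end{example}

Assume \eqref{R}. For $\lambda\in B'$ and $\mu\in B''$ consider Pirozhkov's functors $\Phi_\lambda\colon D(Z)\to D(Y)$ and $\Psi_\mu\colon D(X)\to D(Y)$, together with their right adjoints:
\begin{align*}
\Phi_\lambda(F)&=j_*(U_\lambda\otimes p_Z^*F), & \Phi_\lambda^R(T)&=p_{Z*}(U_\lambda^\vee\otimes j^!T),\\
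\Psi_\mu(F)&=Q_\mu\otimes p^*F, & \Psi_\mu^R(T)&=p_*(Q_\mu^\vee\otimes T).
\end{align*}
By \S\ref{duality} these functors are well defined, and $\Phi_\lambda$, $\Psi_\mu$ also have left adjoints.

We prepare two lemmas. The first concerns an arbitrary Grassmann bundle.

\begin{lemma}
\label{vanishing}
Let $\lambda\in B'$, $\mu\in B''$, $\nu\in B$ and $a\geq0$.
\begin{enumerate}
\item[(a)] Suppose that $\nu$ is not strictly contained in $\lambda$. Then $q_*(U_\lambda^\vee\otimes\Lambda^aU\otimes U_\nu)=0$ unless $\nu=\lambda$ and $a=0$.
\item[(b)] Suppose that $\nu$ does not strictly contain $\mu$. Then $q_*(Q_\mu^\vee\otimes\Lambda^aQ^\vee\otimes Q_\nu)=0$ unless $\nu=\mu$ and $a=0$.
\item[(c)] $q_*(Q_\mu^\vee\otimes U_\lambda)=0$.
\end{enumerate}
In the two excepted cases the pushforward is $\cO_X$, generated by the identity endomorphism.
\end{lemma}

\begin{proof}
Locally on $X$ the bundle $G$ is a product, so we may assume that $X$ is a point.

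(a) Let $L_\eta$ be an irreducible summand of the representation $L_\lambda^\vee\otimes\Lambda^a\otimes L_\nu$. The weights of the three factors have entries at most $-1$, $1$ and $r$ respectively, so $\eta_1\leq r$. If $\eta_1\geq 1$, then $\eta_1+k-1$ is one of $n-1,\dots,k$, and $L_\eta U$ is acyclic by Proposition \ref{bott}. If $\eta_1\leq0$, then $L_\eta^\vee=L_\kappa$ for a Young diagram $\kappa$, and $L_\lambda$ is a summand of $L_\kappa\otimes\Lambda^a\otimes L_\nu$. As $L_\kappa\otimes\Lambda^a$ is a summand of a tensor power of the standard representation, $\lambda$ is obtained by adding $|\kappa|+a$ boxes to $\nu$. Our assumption forces $\nu=\lambda$, $a=0$ and $\eta=0$. By Schur's lemma this summand occurs once and is spanned by the identity.

(b) This is (a) for the dual Grassmannian $\Gr(r,E^\vee)\cong G$, whose tautological subbundle is $Q^\vee$. Indeed, $Q_\nu\cong L_{\nu^c}(Q^\vee)\otimes(\det Q)^{k}$, where $\nu^c=(k-\nu^T_r,\dots,k-\nu^T_1)$, and the determinants cancel in $Q_\mu^\vee\otimes Q_\nu$. The bijection $\nu\mapsto\nu^c$ reverses inclusions, and $\mu^c$ has exactly $r$ rows because $\mu_1^T<k$.

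(c) We have $Q_\mu^\vee=L_\alpha Q$ with all entries of $\alpha$ in $[1-k,0]$, and all entries of $\lambda$ lie in $[1,r]$. So the $n$ integers in Proposition \ref{bott} lie in $[1,n-1]$, and two of them coincide.
\end{proof}

The second lemma says that $\Phi_\lambda^R$ extracts a lowest coefficient.

\begin{lemma}
\label{key}
Let $\lambda\in B'$ and $T\in D(Y)$. Suppose that $\iota_*T$ is built from objects $U_\nu\otimes q^*C_\nu$, $\nu\in B$, where $C_\nu\in D(X)$ vanishes for all $\nu\subsetneq\lambda$. Then the map
\[
\varepsilon\colon\ i_*\Phi_\lambda^R(T)\cong p_*(U_\lambda^\vee\otimes j_*j^!T)\longrightarrow p_*(U_\lambda^\vee\otimes T)
\]
induced by the counit is an isomorphism, and both sides are isomorphic to a shift of $C_\lambda$.
\end{lemma}

\begin{proof}
Put $H_a=p_*(U_\lambda^\vee\otimes\Lambda^aU\otimes T)\cong q_*(U_\lambda^\vee\otimes\Lambda^aU\otimes\iota_*T)$. The target of $\varepsilon$ is $H_0$, and by \eqref{K2} its cone is built from the $H_a$ with $a\geq1$. By the projection formula, $H_a$ is built from
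\[
q_*(U_\lambda^\vee\otimes\Lambda^aU\otimes U_\nu)\otimes C_\nu,\qquad \nu\in B.
\]
If $\nu\subsetneq\lambda$, the second factor vanishes. For the other $\nu$, Lemma \ref{vanishing}(a) leaves only the term with $\nu=\lambda$ and $a=0$, which is $C_\lambda$. So $H_0$ is a shift of $C_\lambda$, and $H_a=0$ for $a\geq1$.
\end{proof}

Choose any total order on $B'$ in which each diagram comes before its proper subdiagrams, and any total order on $B''$ in which each diagram comes after them.

\begin{proposition}
\label{main}
If \eqref{R} holds, then the functors $\Phi_\lambda$ and $\Psi_\mu$ are fully faithful, their images are admissible, and they form a semiorthogonal decomposition
\begin{equation}
\label{sod}\tag{$\star$}
D(Y)=\big\langle\ \{\Phi_\lambda(D(Z))\}_{\lambda\in B'},\ \ \{\Psi_\mu(D(X))\}_{\mu\in B''}\ \big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
We check the conditions of Lemma \ref{criterion}. Admissibility then follows because the functors have both adjoints.

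\step{1}{pullbacks}
Let $\mu,\nu\in B''$, with $\nu$ equal to $\mu$ or before it. Then $\nu$ does not strictly contain $\mu$. By the projection formula, followed by \eqref{K1} and Lemma \ref{vanishing}(b),
\[
\Psi_\mu^R\Psi_\nu(F)\cong q_*(Q_\mu^\vee\otimes\iota_*\cO_Y\otimes Q_\nu)\otimes F\ \xleftarrow{\ \sim\ }\ q_*(Q_\mu^\vee\otimes Q_\nu)\otimes F .
\]
By the same lemma this is zero for $\nu\neq\mu$. For $\nu=\mu$ the unit of adjunction is induced by the identity endomorphism of $Q_\mu$, so it is an isomorphism.

\step{2}{pushforwards}
Let $\nu\in B'$, $F\in D(Z)$ and $T=\Phi_\nu(F)$. Since $q$ is flat,
\[
\iota_*T\cong U_\nu\otimes q^*i_*F .
\]
Hence $\Psi_\mu^R(T)\cong q_*(Q_\mu^\vee\otimes U_\nu)\otimes i_*F=0$ for all $\mu\in B''$, by Lemma \ref{vanishing}(c). Moreover, Lemma~\ref{key} applies to $T$ whenever $\lambda\in B'$ equals $\nu$ or comes after it, with $C_\nu=i_*F$ and all other coefficients zero. For $\lambda\neq\nu$ it gives $\Phi_\lambda^R(T)=0$.

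For $\lambda=\nu$ write $T=j_*M$ with $M=U_\lambda\otimes p_Z^*F$. The unit of adjunction is the composition
\[
F\longrightarrow p_{Z*}(U_\lambda^\vee\otimes M)\xrightarrow{\ u\ } p_{Z*}(U_\lambda^\vee\otimes j^!j_*M).
\]
The first arrow is an isomorphism by Lemma \ref{vanishing}(a) for the Grassmann bundle $G_Z\to Z$. Since $j_*M\to j_*j^!j_*M\to j_*M$ is the identity, $i_*u$ is a right inverse of the isomorphism $\varepsilon$ of Lemma \ref{key}. So $u$ is an isomorphism too.

\step{3}{completeness}
Let $T\in D(Y)$ be nonzero. By Lemma \ref{diagonal} the nonzero object $\iota_*T$ is built from the $U_\nu\otimes q^*C_\nu$, where $C_\nu=p_*(Q_\nu^\vee\otimes T)$. Choose $\lambda\in B$ minimal under inclusion such that $C_\lambda\neq0$. If $\lambda\in B''$, then $\Psi_\lambda^R(T)=C_\lambda\neq0$. If $\lambda\in B'$, then $\Phi_\lambda^R(T)\neq0$ by Lemma~\ref{key}.
\end{proof}

\begin{theorem}
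\label{local}
Let $\pi\colon\Tot(U)\to\Gr(k,V)$ be the projection, $j$ the zero section, and $p\colon\Tot(U)\to\A(V)$ the natural map. For any orders on $B'$ and $B''$ as above there is a semiorthogonal decomposition
\[
\Dbcoh(\Tot(U))=\big\langle\ \{\,j_*L_\lambda U\,\}_{\lambda\in B'},\ \ \{\,\pi^*L_{\mu^T}Q\otimes p^*\Dbcoh(\A(V))\,\}_{\mu\in B''}\ \big\rangle .
\]
Each $j_*L_\lambda U$ is exceptional, and its graded Hom-spaces to and from any object are finite-dimensional. Each $\pi^*L_{\mu^T}Q$ generates an admissible subcategory equivalent to $\Dbcoh(\A(V))$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{main} to Example \ref{tot}. The object $j_*L_\lambda U=\Phi_\lambda(\Bbbk)$ is exceptional because $\Phi_\lambda$ is fully faithful. The Hom-spaces are finite-dimensional because both adjoints of $\Phi_\lambda$ take values in $\Dbcoh(\operatorname{Spec}\Bbbk)$. Finally, $\cO$ generates $\Dbcoh(\A(V))$ by the syzygy theorem, so $\pi^*L_{\mu^T}Q=\Psi_\mu(\cO)$ generates the image of $\Psi_\mu$.
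\end{proof}

\section{The global case}
\label{section global}

Let $E$ be a rank $n$ bundle on a scheme $X$, and let $s$ be a regular section of $E$ with zero scheme $Z$. Proposition \ref{main} was proved over an arbitrary base, so all that is left is to verify \eqref{R}.

\begin{definition}[{\cite[Def.~4.1]{Pir}}]
Let $\tilde s$ be the image of $q^*s$ under $q^*E\to Q$. The scheme $\Gr_s(k,E)\subset G$ is the zero scheme of $\tilde s$.
\end{definition}

For Cohen--Macaulay $X$ the next lemma is proved in \cite[Lem.~4.3]{Pir} by counting dimensions.

\begin{lemma}
\label{regular}
The subscheme $Y=\Gr_s(k,E)$ satisfies \eqref{R}.
\end{lemma}

\begin{proof}
The zero scheme of $q^*s$ is $G_Z$, and it lies in $Y$. On $Y$ the section $q^*s$ takes values in $U$, so $G_Z$ is the zero scheme of a section $\bar s$ of $U|_Y$. We must show that $\tilde s$ and $\bar s$ are regular.

Near a point of $G_Z$ choose a basis of $q^*E$ whose last $k$ vectors span $U$. Since $q$ is flat, the coordinates $f_1,\dots,f_r,g_1,\dots,g_k$ of $q^*s$ form a regular sequence. This says precisely that $\tilde s=(f_1,\dots,f_r)$ is regular on $G$ and $\bar s=(g_1,\dots,g_k)$ is regular on $Y$ at that point.

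Over $X\setminus Z$ only $\tilde s$ has zeros. There we can trivialize $E$ locally so that $s$ is a constant nonzero vector. Then $\tilde s$ is a flat pullback of a section of $Q$ on the smooth variety $\Gr(k,n)$. That section vanishes on $\Gr(k-1,n-1)$, which has codimension $r$, so it is regular.
\end{proof}

\begin{theorem}
\label{global}
Let $D$ be any of $\Dbcoh$, $\Dperf$, $\Dqcoh$. The functors
\[
\Phi_\lambda=j_*(L_\lambda U\otimes p_Z^*(-)),\ \lambda\in B',\qquad \Psi_\mu=L_{\mu^T}Q\otimes p^*(-),\ \mu\in B'',
\]
are fully faithful with admissible images. For any orders on $B'$ and $B''$ as in Section \ref{section total} they give a semiorthogonal decomposition
\[
D(\Gr_s(k,E))=\big\langle\ \{\Phi_\lambda(D(Z))\}_{\lambda\in B'},\ \ \{\Psi_\mu(D(X))\}_{\mu\in B''}\ \big\rangle .
\]
\end{theorem}

\begin{proof}
Combine Lemma \ref{regular} with Proposition \ref{main}.
\end{proof}

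The kernels of these functors are vector bundles on $Z\times_XY=G_Z$ and $X\times_XY=Y$, and by \eqref{R} the maps $j$, $p$, $p_Z$ are projective local complete intersection morphisms. So the decomposition is relative over $X$ in the sense of \cite{Pir}. The cases of $\Dperf$ and $\Dqcoh$ recover \cite[Cor.~4.6]{Pir}.

\end{document}
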